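# Braids are the only obstacle to deciding XPath on data trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which restrictions on documents make XPath with data tests decidable. A family of data trees that is closed under relabeling lies inside a family with decidable XPath satisfiability if and only if it has bounded braid width. No bound on depth is assumed. For a schema given by a class automaton, bounded braid width is equivalent to decidability over the relabelings of the schema itself.

## 1. Introduction

This paper is about static analysis of XML documents, modeled as data trees. Every node has a label and a data value, and data values can only be compared for equality. The basic question is whether a given XPath query holds in some document. It is undecidable [2], so one has to restrict either the queries or the documents.

Most work restricts the queries. Forward XPath [7] and vertical XPath [8] are decidable, as are several two-variable logics [3, 5, 9]. Bojańczyk and Lasota [4] proposed to restrict the documents instead. They translated Regular XPath into *class automata* and proved that emptiness of these automata is decidable on bipartite data trees. They described the search for further decidable families as the final aim of their work.

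For monadic second-order logic with quantification over edges, Seese [13] showed that decidability forces bounded tree-width. This is not so for XPath, since bipartite data trees have unbounded tree-width. The closest earlier work is by Bárány, Bojańczyk, Figueira and Parys [1], who studied documents of bounded depth. They proved decidability for bounded *match width* and undecidability for unbounded *braid width*, and conjectured that the two parameters are bounded on the same families.

We find the exact boundary, for arbitrary families of data trees of arbitrary depth. A braid consists of many disjoint paths that run through many consecutive layers of a tree without skipping a layer. The name and the idea come from [1]; our definition is formulated for trees and is designed for Menger's theorem. We prove that braids are the only source of undecidability, in three senses.

1. For every $k$ there is an algorithm which either finds a model of a given XPath sentence or certifies that it has no model of braid width at most $k$.
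2. If a family is closed under relabeling and has unbounded braid width, then satisfiability is undecidable over it and over every larger family.
3. For schemas recognized by class automata, these two facts give an exact criterion for decidability.

The main work is in item 1, and its main difficulty is branching. We show that a tree without large braids can be highly connected at only boundedly many nested levels of branching. This lets us treat the tree one path at a time, using counters with nested zero tests. Such counters were applied to data in [3, 9, 15]. The passage to highly connected parts uses a tool from parameterized algorithms [6], in the spirit of [11].

We do not use match width, and we do not settle whether it is equivalent to braid width.

## 2. Preliminaries

**Trees.** Trees are finite, ordered and labeled by ranked letters. As in [4], unranked documents are identified with their first-child/next-sibling encodings. Input trees are therefore binary, although auxiliary trees will have larger arities. We write $x<y$ if $x$ is a proper ancestor of $y$, and $t_v$ for the subtree rooted at $v$. A *hole* is a leaf with a special label, and a *context* is a tree with one hole. The product $uv$ puts $v$ in the hole of $u$.

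**Data trees and XPath.** A *data tree* is a tree with an equivalence $\sim$ on its nodes. We reserve the word *class* for equivalence classes, and call a set of data trees a *family*. Labels come from a fixed countable supply. A *relabeling* of a data tree has the same shape and the same $\sim$.

By XPath we mean the Extended Regular XPath of [4], which nests two constructs. The first is a formula of monadic second-order logic (MSO) that uses the tree structure, the labels and previously built unary queries, but not $\sim$. The second is the unary query $\exists y_1\exists y_2\,(y_1\sim y_2\wedge\varphi(x,y_1,y_2))$, or its variant with $\not\sim$, for a previously built $\varphi$. A *sentence* is a query without free variables.

**Class automata.** A class automaton guesses a second labeling of the input and checks a regular property of the two labelings. It then checks, for every class $X$, a regular property of the guessed labeling with the nodes of $X$ marked. These automata are effectively closed under intersection and under images and inverse images of letter-to-letter maps [4, Lemma 1]. The construction in [4, Theorem 1] is effective and gives the following.

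**Theorem A** [4]. *From an XPath sentence one can compute an equivalent class automaton over any given finite alphabet.*

**Priority sets.** Consider a finite automaton with counters $c_1,\dots,c_n$ over $\mathbb N$. A transition may increment or decrement a counter, test $c_1=\dots=c_i=0$ for some $i$, or emit a unit vector of $\mathbb N^d$. Accepting runs start and end with all counters zero. A *priority set* is the set of sums of the vectors emitted by the accepting runs of such an automaton. We identify multisets with vectors.

**Theorem B** (Reinhardt [12]; see also [10]). *Emptiness of priority sets is decidable.*

The next closure properties are essentially those used in [10, 12].

**Lemma 1.** *Priority sets are effectively closed under finite unions and under the following operations.*

(a) *Given $R_1,\dots,R_n$ and a Presburger relation $\Phi$, form $\{y:\Phi(x_1,\dots,x_n,y)\text{ for some }x_i\in R_i\}$.*

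(b) *Given $R\subseteq\mathbb N^d\times\mathbb N^d$, form the reflexive transitive closure of $\{(x+z,y+z):(x,y)\in R,\ z\in\mathbb N^d\}$.*

*Proof.* Unions use nondeterminism. In (a) and (b), new counters are placed after the old ones and are never tested.

For (a), run the automata one after another and store their outputs in new counters. Then guess a linear component of $\Phi$ and generate one of its elements, subtracting the $x_i$ and emitting $y$.

For (b), add two vectors of counters, a pool and a buffer. Guess the source, emit it and put it in the pool. In each round, run the automaton for $R$, subtracting $x$ from the pool and adding $y$ to the buffer. Then test the old counters for zero and move any part of the buffer to the pool. At the end, empty the pool while emitting the target. ∎

**Two decomposition theorems.** Fix a morphism from words to a finite monoid $M$. Letters have *height* $0$. A word has height at most $h+1$ in three cases: it has height at most $h$; it is a product of two words of height at most $h$; or it is a product of any number of words of height at most $h$ that are all mapped to the same idempotent.

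**Theorem C** (Simon [14]). *Every nonempty word has height at most $9|M|$.*

A *separation* of a graph is a pair $(A,B)$ of vertex sets that covers the graph and has no edge between $A\setminus B$ and $B\setminus A$. Its order is $|A\cap B|$. In a rooted tree decomposition, the *adhesion* of a bag is its intersection with the parent bag.

**Theorem D** (Cygan et al. [6]). *For every $\theta\ge1$, every graph has a rooted tree decomposition with adhesions of size at most $\theta$ such that every bag $\beta$ and every separation $(A,B)$ of order at most $\theta$ satisfy $|A\cap\beta|\le\theta$ or $|B\cap\beta|\le\theta$.*

## 3. Braids

A *layering* of length $n$ in a data tree is a chain of nodes $v_1<\dots<v_n$. Its *layers* are the connected sets
$$L_i=t_{v_i}\setminus t_{v_{i+1}}\quad(i<n),\qquad L_n=t_{v_n}.$$
The *graph of the layering* consists of the tree $t_{v_1}$ and a *link vertex* $(X,i)$ for every class $X$ and every $i<n$. This vertex is adjacent to the nodes of $X$ in $L_i\cup L_{i+1}$. Thus data equality can be followed only within a layer or between consecutive layers.

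An *$n$-braid* is a layering of length $n$ together with $n$ vertex-disjoint paths from $L_1$ to $L_n$ in its graph. The paths are called *strands*. The *braid width* of a data tree is the largest $n$ for which it has an $n$-braid.

For $i<i'$, every strand has a *section* that starts in $L_i$, ends in $L_{i'}$ and has all its other nodes in the layers strictly between them. It runs from the last visit to $L_i$ before the first visit to $L_{i'}$.

**Example 1.** The data word $(1\,2\cdots n)^n$ has an $n$-braid. The layers are the $n$ copies, and each strand follows one data value.

**Example 2.** Call a data tree *$p$-scoped* if it can be partitioned into connected *scopes* with two properties. Every class lies in one scope. Moreover, deleting at most $p$ edges from each scope leaves parts in which all data values are distinct. The bipartite data trees of [4] are the case of $p=1$ and a single scope.

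These trees have braid width at most $2p+2$. Take a layering of length $n>2p+2$. If $v_2$ and $v_n$ lie in different scopes, then all strands use one tree edge between them. Otherwise, every other scope that meets $t_{v_2}$ lies within a single layer. For some $i\ge2$, the set $L_i\cup L_{i+1}$ contains no deleted edge of the scope of $v_2$. Then no class meets both $L_i$ and $L_{i+1}$, so all strands use $v_{i+1}$.

**Comparison to tree-width.** Add to a data tree one vertex per class, adjacent to the nodes of that class. If this graph has tree-width $\tau$, then the braid width is at most $(\tau+1)(\tau+2)$. Indeed, take an $n$-braid with larger $n$. Some set $Z$ of at most $\tau+1$ vertices leaves at most half of the $v_i$ in each component. Two successive layers that avoid $Z$ are at most $\tau+2$ apart, so each vertex of $Z$ destroys at most $\tau+2$ of the $n$ sections between them. Hence all layers that avoid $Z$ lie in one component. There are more than $n/2$ of them, a contradiction.

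**Main result.**

**Theorem 1.** *Let $\mathcal D$ be a family of data trees closed under relabeling. The following are equivalent.*

1. *$\mathcal D$ has bounded braid width.*
2. *There is an algorithm which, given an XPath sentence, either outputs a data tree satisfying it or correctly reports that no tree of $\mathcal D$ satisfies it.*
3. *There is a computable $f$ such that every sentence $\varphi$ with a model in $\mathcal D$ has a model with at most $f(|\varphi|)$ nodes.*
4. *$\mathcal D$ is contained in a family over which XPath satisfiability is decidable.*

*The algorithm in (2) is uniform in the bound on the width, and it also accepts class automata as inputs.*

The models in (2) and (3) need not belong to $\mathcal D$, and the family in (4) need not be closed under relabeling. One cannot ask for decidability over $\mathcal D$ itself: consider the words with pairwise distinct data values whose length lies in an undecidable set. For schemas this issue disappears, as shown in Section 7.

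**Proof strategy.** We reduce Theorem 1 to Theorem 2, which is about counting the classes of a tree. Section 4 finds small cuts in trees without large braids. Section 5 uses them to handle one path, assuming that the subtrees hanging from it are understood. Section 6 handles branching.

### 3.1. Discussion of the proof

Imagine a counter automaton that reads a path of the tree and keeps one token for each class seen so far. Suppose that the path is a product of factors with the same idempotent behavior. A class that stays absent for a whole factor can then stay absent for any number of factors, so its token may wait in an ordinary counter. Classes that occur in adjacent factors cannot wait. The absence of braids gives cuts at which only boundedly many such classes are open, and these fit in the finite control.

For branching, we split the tree along small separations. The parts are put together by a commutative grammar. In each part, all complicated subtrees lie on one path, because two disjoint ones would form a more complicated tree.

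This splitting requires some care. A part that has been split off may occupy several places in the tree. We must remember that these places belong together, without pretending that they share a data value, since that could create braids. The channels introduced below serve this purpose.

### 3.2. The core result

**Nets.** A *signature* is a finite ranked alphabet with a finite set $J$ of *channels*. Every letter has a finite set of *attributes*, and every attribute is *visible* in a nonempty set of channels. A *port* of a tree is a node together with an attribute of its label. Holes have no attributes. A *net* is a tree with a partition of its ports into *classes*.

For a set $X$ of ports, let $X_j$ consist of those that are visible in channel $j$. A *test* is a pair $(X,j)$ where $X$ is a class and $X_j\ne\emptyset$. It *meets* the nodes that have a port in $X_j$. Braids in nets are defined as before, with tests in place of classes. A data tree is a net with one channel and one attribute per letter.

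The graph $G(N)$ of a net $N$ consists of the tree and one vertex per test, adjacent to the nodes that the test meets. We write $\Delta$ for the maximal arity. We write $m\ge1$ for a bound on the number of pairs (attribute, channel in which it is visible) of a letter. Thus every node belongs to at most $m$ tests and $m$ classes.

When a net is restricted to a subtree or a context, its classes are replaced by their nonempty traces. Contexts may also carry a partition of their ports.

**Readers.** A *reader* has a finite set $Q$ of states and assigns a *default* operation $Q^n\to Q$ to every letter of arity $n$. It assigns another such operation to every triple of a letter, a channel $j$ and a nonempty set of attributes of the letter that are visible in $j$. It also includes an *observer*, which is a separate deterministic bottom-up tree automaton.

The *default value* of a tree is obtained by evaluating it with the default operations. The *value* of a set $X$ of ports is a partial function on channels, defined at $j$ when $X_j\neq\emptyset$. It is computed by using, at each node with ports in $X_j$, the operation for $j$ and those ports, and the default operation elsewhere. In a tree with $l$ holes, evaluation gives operations $Q^l\to Q$ instead of states.

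The *profile* of a net or context consists of its default value, the value of the observer, and the multiset of the values of its classes. We regard it as a vector of natural numbers.

A family of nets is *tame* if there is a priority set $R$ such that

- the profile of every net in the family belongs to $R$, and
- every element of $R$ is the profile of some net over the signature.

Tame families of contexts are defined likewise. All claims of tameness below are effective: $R$ is computed from the signature, the reader and the numerical parameters.

**Theorem 2.** *For every signature, reader and $k\ge2$, the family of nets without a $k$-braid is tame.*

We will often use the following observation.

**Lemma 2.** *Fix a way of composing boundedly many trees or contexts into a tree or a context, by products or by placing them under a letter. Fix a tame family for each argument. Then the composed nets whose restrictions belong to these families form a tame family.*

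*Proof.* A class of the composed net is a union of at most one class from each argument and of some ports of the new letter. Its value is determined by the values of these classes, by those ports and by the default values. Conversely, every way of grouping the classes and the new ports into such unions gives a net. There are finitely many kinds of unions. Counting the unions of each kind defines a Presburger relation between the profiles, so Lemma 1(a) applies. ∎

### 3.3. From Theorem 2 to Theorem 1

**(1) implies (2).** Choose $k$ larger than the braid widths in $\mathcal D$. Labels that the sentence does not mention can be identified, so Theorem A turns the sentence into a class automaton. Take the alphabet of pairs (input label, guessed label). Let the observer check the guess, and let the reader evaluate the condition on classes. Acceptance is then a Presburger property of the profile.

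Intersect this property with the set $R$ from Theorem 2, and test emptiness using Theorem B. If the intersection is empty, no tree of $\mathcal D$ is a model. Otherwise a model exists, and we find one by enumeration.

**(2) is equivalent to (3).** In one direction, take the largest output over all sentences of a given length. In the other, search all trees up to the bound.

**(2) implies (4).** Enumerate all sentences $\varphi_1,\varphi_2,\dots$, and maintain a sentence $\psi$ that holds throughout $\mathcal D$. Initially $\psi$ is *true*. At stage $n$, run the algorithm on $\varphi_n\wedge\psi$. If it outputs a tree, keep the tree. Otherwise replace $\psi$ by $\psi\wedge\neg\varphi_n$.

Let $\mathcal D'$ be $\mathcal D$ together with all the trees kept. If stage $n$ outputs nothing, then $\varphi_n$ fails throughout $\mathcal D$ and in all later outputs. Hence $\varphi_n$ has a model in $\mathcal D'$ exactly when it holds in an output of the first $n$ stages, which is decidable.

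**Each of (2) and (4) implies (1).** This follows from the next proposition.

**Proposition 1.** *From a two-counter machine one can compute a sentence $\varphi$ with two properties. If $\varphi$ has a model, then the machine halts. If the machine halts, then for all large $n$, every data tree with an $n$-braid has a relabeling that satisfies $\varphi$.*

*Proof.* Assume that the machine empties its counters before halting and can idle in its final state. Add a third counter. After each decrement of a counter $c$, insert a loop that moves $c$ into the third counter until $c$ tests zero, and a loop that moves it back until the third counter tests zero. These loops cannot be completed if $c$ is negative. So the new machine has an accepting run over the *integers* exactly when the original one halts. In that case it has a run in which no counter is negative.

The labels mark a layering and give each marked node a transition. They also assign some nodes to counters; we call these *$c$-nodes*. Each such node may have an *entry* and an *exit*. An entry or exit is either a direction to a neighbor in the tree or a *link*. A link at a node of layer $i$ has *index* $i-1$ or $i$, and the label says which. The sentence states the following.

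- The marked nodes form a chain, and their transitions lead from the initial to the final state. All $c$-nodes lie in the layers.
- Tree exits and tree entries match along edges, and matched nodes have the same counter.
- Every link exit has a link entry with the same data value, index and counter, and conversely. No two link exits share both data value and index, and neither do two link entries.
- A layer that increments $c$ has exactly one $c$-node without an entry, and other layers have none. The same holds for decrements and exits.
- A layer that tests $c$ for zero has no $c$-node.

Equality of indices is definable in MSO without data, so this is an XPath sentence.

In a model, exits and entries define a partial injection on the $c$-nodes that changes the layer by at most one. Consider either the set of all $c$-nodes, or the set of those in the layers before a zero test of $c$. This set is closed under the injection and its inverse. It therefore has as many nodes without an entry as without an exit. So increments and decrements balance at every zero test and at the end, and the transitions form an accepting run over the integers.

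Conversely, pad a nonnegative accepting run to length $n$ and write it along an $n$-braid. Match every increment with a later decrement of the same counter. No zero test of that counter lies between them. Give each matched pair its own strand, and label the section of that strand between the two layers. Disjointness of the strands gives the uniqueness conditions. ∎

## 4. Finding small cuts

Throughout this section, $k\ge2$.

### 4.1. Minors and layerings

A net $N'$ is a *minor* of $N$ if two conditions hold. First, the tree of $N'$ is obtained, up to labels, by partitioning a subtree of $N$ into connected sets and contracting them. Second, the tests of $N'$ that meet at least two nodes can be mapped injectively to tests of $N$, so that whenever a test meets a node, its image meets the corresponding set. The signatures may differ.

For instance, restrictions to subtrees and to contexts are minors; the hole is a contracted subtree. A layering of a minor lifts to the top nodes of the contracted sets, and disjoint paths lift to disjoint paths. So a minor of a net without a $k$-braid has no $k$-braid.

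**Lemma 3.** *Let $N$ have no $k$-braid. Consider a layering of length $k$ that starts at the root, such that the layers met by each test form an interval. Then some set of fewer than $k(m+1)$ vertices meets all paths from $L_1$ to $L_k$ in $G(N)$.*

*Proof.* By Menger's theorem, a set $Z_0$ of fewer than $k$ vertices separates $L_1$ from $L_k$ in the graph of the layering. Let $Z$ consist of the nodes in $Z_0$, the tests that meet them, and the tests with a link vertex in $Z_0$. A test outside $Z$ meets an interval of layers, so its nodes are connected through its link vertices without using $Z_0$. Hence a path that avoids $Z$ in $G(N)$ would give one that avoids $Z_0$. ∎

**Lemma 4.** *Consider a layering of length $k^2$ and tests $Y_1,\dots,Y_{k^2-k}$. Suppose that $Y_p$ meets layers $p$ and $p+k$, and that $Y_p\ne Y_{p'}$ whenever $p<p'<p+k$. Then there is a $k$-braid.*

*Proof.* Merge the layers into $k$ groups of $k$. Strand $p$ visits the old layers $p,p+k,p+2k,\dots$. It uses tree edges inside each of them, and the tests $Y_p,Y_{p+k},\dots$ between them. The $k$ tests used between two consecutive groups are distinct. ∎

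### 4.2. Cuts along a path

**Lemma 5.** *From $k$ one can compute $w$ with the following property. Suppose that a product of $w$ contexts, none of them a bare hole, has no $k$-braid. Then it has an infix $I$ of at least two factors such that fewer than $k(m+1)$ vertices separate the first factor of $I$ from the last one in $G(I)$.*

*Proof.* Consider the $w+1$ boundaries of the factors. Call a quadruple $a<b<c<d$ of boundaries *skipping* if some test meets the infixes $[a,b)$ and $[c,d)$ but not $[b,c)$. By Ramsey's theorem, for large $w$ there are $k^2+1$ boundaries among which either all quadruples are skipping or none is.

In the first case, choose $Y_p$ that meets the resulting layers $p$ and $p+k$ and none between them. For $p<p'<p+k$, the test $Y_{p'}$ meets layer $p'$ and $Y_p$ does not. Lemma 4 then gives a $k$-braid, which is impossible.

In the second case, the first $k+1$ of these boundaries define an infix with $k$ layers in which every test meets an interval of layers. Apply Lemma 3. ∎

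### 4.3. Towers

Fix a number $K$. A *tower* of height $r$ and weight $q$ in a net consists of nodes $v_\sigma$, called *joints*, indexed by the binary words $\sigma$ of length at most $r$. We require the following.

- For $|\sigma|<r$, the joints $v_{\sigma0}$ and $v_{\sigma1}$ are incomparable descendants of $v_\sigma$.
- For $|\tau|=r$, the subtree of $v_\tau$ has at least $q$ nodes.
- If $\tau\ne\tau'$ have length $r$ and extend $\sigma$, then there are $K$ disjoint paths between the subtrees of $v_\tau$ and $v_{\tau'}$. These paths lie in the graph of the net *restricted to the subtree of $v_\sigma$*.

Like braids, towers lift from minors, with the same height and weight.

**Lemma 6.** *Let $K=k(m+1)$. From $k$ one can compute $r$ such that a net without a $k$-braid has no tower of height $r$ and weight $1$.*

*Proof.* Consider a tower in such a net. Call a triple of joints $x<y<z$ a *jump* if some test meets $t_x\setminus t_y$ and $t_z$, but not $t_y\setminus t_z$.

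Every chain of $k$ joints has three consecutive members that form a jump. Otherwise every test meets an interval of the layers of the chain. Apply Lemma 3 to the subtree of its first member: fewer than $K$ vertices separate the first layer from the last. But each of these layers contains the whole subtree of a bottom joint, which contradicts the definition of a tower.

A *fan* is a chain of joints such that, for any two of its layers $i<i'$, some test meets layer $i$ and has $i'$ as the last layer it meets. Put $h(1)=0$ and $h(a+1)=k(h(a)+1)$.

*Claim.* If a joint $x$ has at least $h(a)$ levels below it, then there is a fan of length $a$ among $x$ and the joints at most $h(a)$ levels below it.

This is trivial for $a=1$. For the induction step, let $D=h(a)+1$. Build a chain $x=x_1<x_2<\cdots$, going down $D$ levels each time and never letting three consecutive members form a jump. We get stuck before the chain has length $k$. So for some $i$ with $2\le i<k$, the triple $(x_{i-1},x_i,z)$ is a jump for *every* joint $z$ that lies $D$ levels below $x_i$.

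Apply the induction hypothesis to $x_i$, obtaining a fan $y_1<\dots<y_a$. Each of its layers contains the whole subtree of some joint $z$ that lies $D$ levels below $x_i$. The test of the corresponding jump meets $t_{x_{i-1}}\setminus t_{x_i}$, and inside $t_{x_i}$ it meets $t_z$ and nothing else. Hence $x_{i-1}<y_1<\dots<y_a$ is a fan. This proves the claim.

A tower of height $h(k^2)$ would thus contain a fan of length $k^2$. Choose $Y_p$ that meets layer $p$ and has last layer $p+k$. These tests are distinct, so Lemma 4 gives a $k$-braid. ∎

Fix $k$ and $K$ from now on. Let $\mathcal F(r,q)$ be the family of nets with no $k$-braid and no tower of height $r$ and weight $q$. By Lemma 6, Theorem 2 follows from the next statement.

**Lemma 7 (Main Lemma).** *For all $r$ and $q$, the family $\mathcal F(r,q)$ is tame, for every signature and reader.*

The proof is by induction on $r$. The signature and $q$ will change during the induction, while $k$ and $K$ will not.

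## 5. Composing along a path

Let $\mathcal P(r,q)$ consist of the nets without a $k$-braid that have a root-to-leaf path such that all subtrees hanging from the path belong to $\mathcal F(r,q)$.

**Proposition 2.** *If $\mathcal F(r,q)$ is tame for all signatures and readers, then so is $\mathcal P(r,q)$.*

Every context is a product of *elementary* contexts, in which the hole is a child of the root. Default values define a morphism into the monoid $M=Q^Q$. Let $\mathcal C_h$ consist of the contexts that have no $k$-braid, have height at most $h$ for this morphism, and have all subtrees hanging from the path to the hole in $\mathcal F(r,q)$.

By Theorem C and Lemma 2, it suffices to show that every $\mathcal C_h$ is tame. We use induction on $h$, for all signatures and readers at once. Lemma 2 handles $h=0$ and products of boundedly many factors. What remains is a context $u$ without a $k$-braid that is a product of at least $w+2$ members of $\mathcal C_h$, all with the same idempotent default value $e$.

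All contexts in the rest of this section have default value $e$. For partial functions $f,g$ from $J$ to $M$, let $f\cdot g$ be the pointwise product on the union of their domains, with a missing entry read as $e$. The value of a set of ports in a product is then the product of the values of its traces. An empty trace has value $\emptyset$. Call $f$ *right-stable* if $f\cdot\emptyset=f$, and *left-stable* if $\emptyset\cdot f=f$.

### 5.1. Windows

Put $b=k(m+1)(m+\Delta+1)$. A *window* is a context whose nodes have signs $-$ or $+$, with at most $b$ edges between opposite signs. Some of its ports have colors from $\{1,\dots,b\}$. Cutting the edges between opposite signs splits the window into *parts*, which are trees with holes.

The *frame* of a window records how the parts are attached to each other. For each part it also records the sign, the default value, the value of the observer, and the value of the set of ports of each color. There are finitely many frames, and an observer can compute the frame bottom-up.

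If windows $I$ and $I'$ have the same frame, their *hybrid* takes the negative parts from $I$ and the positive parts from $I'$. Evaluating part by part gives three facts:

- the hybrid has the same frame, so each color has the same value in all three windows;
- a set of negative ports has the same value in the hybrid as in $I$;
- a set of positive ports has the same value in the hybrid as in $I'$.

A *left half* is a window with a partition of its uncolored negative ports into classes with right-stable values. A *right half* is a window with a partition of its uncolored positive ports into classes with left-stable values.

**The windows of $u$.** Apply Lemma 5 to disjoint blocks of $w$ factors, leaving one factor before each block and between $1$ and $w+1$ factors at the end. This gives
$$u=U_0I_1U_1\cdots I_nU_n,$$
where each *gap* $U_i$ has between $1$ and $2w$ factors.

Let $Z$ be the separator of $I_i$. Give sign $-$ to the first factor and to all nodes that can be reached from it in $G(I_i)-Z$. Give sign $+$ to the other nodes, which include the last factor. An edge between opposite signs has an end in $Z$. A test that meets both signs is in $Z$ or meets a node of $Z$. For every class with such a test, color all its ports in $I_i$ with a color of its own. At most $b$ colors are needed.

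The traces of the uncolored classes now make $I_i$ into a left half and a right half. The stability conditions hold because negative ports avoid the last factor and positive ports avoid the first. Moreover:

> (∗) For an uncolored class, no channel sees both a negative and a positive port of that class in $I_i$.

A half is a context over a richer signature, whose letters carry signs and colors and keep only the attributes that are being partitioned. Extend the reader with the same operations, and let the observer also compute the frame. The halves of $I_i$ are minors of $I_i$ with the same default values, so they are products of at most $w$ members of $\mathcal C_h$ for this signature.

By the induction hypothesis and Lemmas 1 and 2, we obtain three priority sets. They contain only profiles of left halves, of right halves, and of contexts with default value $e$, respectively. They cover all halves and gaps that arise from the contexts $u$ under consideration. Below, halves and gaps are chosen with profiles in these sets.

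### 5.2. Tokens

A *configuration* consists of a frame, a value of the observer, and tokens of two kinds. For every color that occurs in the frame there is one *urgent token*, which is a value. There is also a multiset of *calm tokens* $(f,D)$, where $f$ is a right-stable value and $D\subseteq J$.

Consider a context $PI$, where $I$ is a window, with a partition of all ports except the uncolored positive ports of $I$. A configuration *describes* it if the frame is that of $I$, the observer value is that of $PI$, and the classes correspond bijectively to the tokens as follows.

- Every class has, in $PI$, the value of its token.
- The class of the urgent token for color $d$ meets $I$ exactly in the ports of color $d$.
- The class of a calm token $(f,D)$ has no colored port in $I$, and its ports in $I$ are visible only in channels from $D$.

A *step* chooses a right half $I'$ with the current frame, a gap $U$, and a left half $I''$. It then forms *threads*. A thread has four entries, not all blank: a token, a class of $I'$, a class of $U$, and a class or color of $I''$. Every urgent token, every class of $I'$, $U$ and $I''$, and every color occurring in $I''$ is used exactly once. Every calm token is used at most once. There is one restriction:

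> (∗∗) If a thread has both a token and a class of $I'$, then the token is a calm token $(f,D)$, and $D$ is disjoint from the domain of the value of that class.

Let $f_1,\dots,f_4$ be the values of the entries, with $\emptyset$ for a blank. Put $g=f_1$ if the second entry is blank, and $g=f_1\cdot f_2$ otherwise. The thread produces a token with value $g\cdot f_3\cdot f_4$. If the fourth entry is a color, this is the urgent token for that color. Otherwise it is calm, and its set of channels is the domain of $f_4$. Unused calm tokens are kept. The new frame is that of $I''$, and the observer value is multiplied by those of $U$ and $I''$.

**Claim.** *If a configuration describes some context, then so does the result of any step.*

*Proof.* Let the configuration describe $PI$, and let $\widehat I$ be the hybrid of $I$ and $I'$. Consider $P\widehat IUI''$. Give each urgent class the ports of its color in $\widehat I$, in place of those in $I$. Every old class then has the same value in $P\widehat I$ as it had in $PI$. Next, merge the entries of each thread into one class.

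We check that a thread has value $g$ in $P\widehat I$. This is clear if its first or second entry is blank. Otherwise its token is calm; fix a channel $j$.

If $f_2(j)$ is undefined, the value at $j$ is that of $f_1$. This agrees with $g$, since $f_1$ is right-stable. If $f_2(j)$ is defined, then by (∗∗) the old class has no port in $I$ that is visible in $j$. Let $s$ be its value at $j$ in $P$, read as $e$ if undefined. Then $f_1(j)$, read in the same way, equals $se$. The merged class has value $sf_2(j)=sef_2(j)=g(j)$, since $f_2$ is left-stable.

So the thread has value $g\cdot f_3\cdot f_4$ in the whole context. This value is right-stable when the fourth entry is not a color. An unused calm token keeps its value by right-stability, and its class does not meet $I''$. ∎

An *initial step* has no tokens and no right half, and gives its threads the values $f_3\cdot f_4$. A *final step* has no left half. It outputs the profile formed by $e$, the updated observer value, the values $g\cdot f_3$ of the threads, and the values of the unused calm tokens. By the argument of the claim, every complete sequence of steps outputs the profile of an actual context.

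Conversely, the profile of $u$ is an output. Follow its windows and gaps, and form one thread for each class of $u$ seen so far. Condition (∗∗) then follows from (∗).

Finally, store the frame, the observer value and the urgent tokens in a single control token, which has finitely many possible forms. The pairs (tokens consumed, tokens produced) of a step are Presburger-definable from the three chosen profiles, by counting the threads of each kind. They form a priority set by Lemma 1(a). Lemma 1(b) iterates the steps, and Lemma 1(a) adds the initial and final ones. The outputs therefore form a priority set, which proves Proposition 2. ∎

## 6. Proof of the Main Lemma

The nets in $\mathcal F(0,q)$ have fewer than $q$ nodes, so this family is tame. Assume the lemma for $r$ and all weights, and consider a net $N\in\mathcal F(r+1,q)$.

We make two simplifications. First, we may ignore the observer, by taking its product with $Q$ and projecting the profiles afterwards.

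Second, call a class *connected* if its tests cannot be split into two nonempty groups that share no port. Splitting every class into its connected parts changes no test. The parts of a class are visible in disjoint sets of channels, and the value of the class is the union of their values. Conversely, any classes whose values have disjoint domains can be merged in this way. By Lemma 1(a), it suffices to cover the nets whose classes are all connected.

### 6.1. Splitting the net

Let $G^*$ consist of the tree of $N$ and one vertex per *class*, adjacent to the nodes where the class has a port. Apply Theorem D to $G^*$ with $\theta=K(m+1)$. For a vertex $z$ of the decomposition, let $\beta_z$ be its bag. Let $S_z$ be the set of nodes that occur only in the bags of $z$ and its descendants. We ignore those $z$ for which $S_z$ is empty.

At the root, $S_z$ contains all nodes. The sets of the children of $z$ are disjoint subsets of $S_z$, and the other nodes of $S_z$ lie in $\beta_z$.

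A node outside $S_z$ that is adjacent to $S_z$ lies in the adhesion of $z$. A class with ports both inside and outside $S_z$ is in the adhesion, or has a port at a node of the adhesion; we call it a *crossing* class. Hence, in this section,
$$b=\theta(m+\Delta+1)+1$$
bounds the number of components of $S_z$, of edges leaving it, and of crossing classes.

**Lemma 8.** *If two sets of nodes each contain more than $\theta$ nodes of $\beta_z$, then $G(N)$ has $K$ disjoint paths between them.*

*Proof.* Otherwise a set $Z$ of fewer than $K$ vertices separates them in $G(N)$. Let $Z^*$ consist of the nodes in $Z$, the classes with a port at one of these nodes, and the classes with a test in $Z$. Then $|Z^*|\le\theta$. Every class outside $Z^*$ is connected, so its nodes are joined in $G(N)-Z$. Hence $Z^*$ separates the two sets in $G^*$, contrary to Theorem D. ∎

### 6.2. Pieces and torsos

A *piece* is a sequence of at most $b$ trees, called its *components*, with at most $b$ holes in total and with a partition of the ports into classes. At most $b$ classes are *exported*, and these are numbered. The other classes are *closed*. Each closed class has a *declared value*, which assigns a state to every channel in which the class is visible. The *output* of the piece is the multiset of declared values.

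Every test $(X,j)$ of a closed class has an *obligation*. It consists of the state declared for $X$ at $j$, and of the partial function that maps each component met by the test to the operation obtained by evaluating the test there. The *summary* of a piece consists of

- the default operation of each component,
- the value of each exported class on each component, and
- the set of obligations.

There are finitely many summaries. A summary is *final* if it has one component, no holes and no exported classes, and if the state computed in each obligation equals the declared one. A piece with a final summary is a net, and its profile is given by its summary and its output.

Each $S_z$ defines a piece $N_z$. Its components are those of $S_z$, with holes in place of the children outside $S_z$. The crossing classes are exported, and the other classes are declared to have their values in $N$. At the root we get $N$ itself, with a final summary.

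**Torsos.** We enlarge the signature so that a piece can be represented by its summary. Add a leaf letter for the holes of pieces and *root letters* of all arities up to $b$. These have no attributes. Add a *slot letter* $(s,i)$ for every summary $s$ and every component $i$ of $s$. Its arity and default operation are those of that component. Add a channel for every possible obligation, and *index channels* $1,\dots,b$.

The letter $(s,i)$ has the following attributes.

- There is one attribute for each exported class that meets component $i$. It is visible in the same old channels as the trace of that class, and there it selects the operation recorded in $s$.
- There is one *box attribute*. It is visible in index channel $i$, and in the channel of each obligation of $s$ that is defined at $i$. In the latter it selects the operation given by the obligation.

A *torso* is a net over this signature that has a root letter at the root and nowhere else, and at most $b$ hole letters. Its *components* are the subtrees of the children of the root. We impose two further conditions.

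(T1) No test has two ports at the same slot.

(T2) A class that contains a box port consists of exactly the box ports of slots labeled $(s,1),\dots,(s,l)$, one of each, for some summary $s$ with $l$ components.

A class as in (T2) is a *box* of type $s$. The other classes are *ordinary*.

There is a reader whose profiles tell whether a net is a torso and, if it is, give the following data: the default operations of the components, the type of each box, and the operations of every test on the components that it meets. Indeed, a subtree with $l\le b$ hole letters evaluates to one of finitely many operations $Q^l\to Q$. The reader computes this operation, remembers whether it has met a port of the test, and collects the results at the root. It enters an error state if the shape conditions or (T1) fail. In an index channel it records the labels of the first two slots of the test, which is enough to check (T2).

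**Filling a torso.** Export at most $b$ ordinary classes of a torso, and declare values for the other ordinary classes. For each box of type $s$, choose a piece with summary $s$ and substitute its components for the slots of the box. The ports of an exported class in component $i$ replace the corresponding port of slot $i$, in whichever ordinary class contains that port. The closed classes of the inserted piece stay closed. After removing the root letter we obtain a piece.

Its output is the sum of the inserted outputs and the newly declared values. *Its summary does not depend on which pieces were inserted.* To see this, note that each inserted component has the default operation of its slot. By (T1), an ordinary test acts on that component as it acts on the slot. A closed test with obligation $o$ acts on the inserted components exactly as the test of its box in channel $o$ acts on the slots. So the new obligation of the closed test is read off from that test of the box, and its declared state is the one in $o$.

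A torso with these choices thus defines a *rule*
$$s\ \longrightarrow\ B+O,$$
where $s$ is the resulting summary, $B$ is the multiset of box types, and $O$ is the multiset of newly declared values. The relation between the profile of a torso and its rules is Presburger-definable.

### 6.3. The torsos of $N$

Let $T_z$ be obtained from $N_z$ by adding a root letter and, for every child $z'$ of $z$, contracting the components of $N_{z'}$ to the slots of one box. Its ordinary classes come from the classes of $N$ that meet $S_z$ and are not contained in any one $S_{z'}$. Filling $T_z$ with the pieces $N_{z'}$ gives back $N_z$.

**Lemma 9.** *Let $q'=\max(q,(\Delta+1)(\theta+1)+1)$. Every component $C$ of $T_z$ belongs to $\mathcal P(r,q')$.*

*Proof.* The net $C$ is a minor of $N$. A hole letter corresponds to the whole subtree that it replaces. An ordinary test is mapped to the test it comes from. The test of a box in channel $o$ is mapped to a closed test with obligation $o$ in the contracted piece. This map is injective, and tests in index channels meet only one node. So $C$ has no $k$-braid.

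Consider a subtree $W$ of $C$ with at least $q'$ nodes, and the corresponding subtree $\widehat W$ of $N$. We charge every node $x$ of $W$, except its root, to a node of $\beta_z$ in $\widehat W$.

- An uncontracted node is charged to itself.
- A hole letter is charged to the top node that it replaces, which is in the adhesion of $z$.
- A slot of a child $z'$ is charged to the parent of its top node, which is in the adhesion of $z'$.

Each node is charged at most $\Delta+1$ times. Hence $\widehat W$ contains more than $\theta$ nodes of $\beta_z$.

Suppose that two disjoint subtrees of $C$ both contain towers of height $r$ and weight $q'$. Lift these towers to $N$. By the previous paragraph and Lemma 8, the subtrees of any two of their bottom joints are joined by $K$ disjoint paths in $G(N)$. Adding the root of $N$ as a new top joint gives a tower of height $r+1$ and weight $q$. This contradicts $N\in\mathcal F(r+1,q)$.

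So the nodes of $C$ whose subtrees contain such a tower form a chain. Any root-to-leaf path through this chain shows that $C\in\mathcal P(r,q')$. ∎

By the induction hypothesis and Proposition 2, the family $\mathcal P(r,q')$ over the enlarged signature is tame. By Lemma 2, so is a family that contains all the torsos $T_z$. Lemma 1(a) now gives a priority set of rules. It contains the rules of all the $T_z$, and each of its rules comes from an actual torso.

Start with a single final summary, and rewrite multisets by these rules until only declared values remain. By Lemma 1, the resulting multisets, each paired with the default value of the starting summary, form a priority set $R$.

Following the decomposition of $N$ shows that the profile of $N$ belongs to $R$. Conversely, a rewriting sequence that leaves no summary can be arranged into a finite derivation tree. Filling its torsos from the leaves upwards gives a piece with the starting summary and with the derived multiset as its output. Since that summary is final, the piece is a net with the required profile.

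Thus $\mathcal F(r+1,q)$ is tame. This completes the proofs of the Main Lemma, Theorem 2 and Theorem 1. ∎

## 7. Applications

**Schemas.** A *schema* is a family recognized by a class automaton. By Theorem A, this includes any regular tree language combined with constraints written in XPath.

**Theorem 3.** *Let $\mathcal S$ be a schema, and let $\mathcal D$ be its closure under relabeling. XPath satisfiability over $\mathcal D$ is decidable if and only if $\mathcal S$ has bounded braid width. In that case, satisfiability and implication of XPath sentences over $\mathcal S$ are decidable as well.*

*Proof.* If the width is unbounded, apply Proposition 1. Suppose it is bounded. Given a sentence $\varphi$, build a class automaton for the models of $\varphi$ that lie in $\mathcal D$; it guesses a second labeling that belongs to $\mathcal S$. Run the algorithm of Theorem 1 on this automaton. Any tree that it outputs is a model in $\mathcal D$, and a negative answer excludes all such models.

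For satisfiability over $\mathcal S$, intersect with the automaton for $\mathcal S$ instead. Implication is unsatisfiability of $\varphi_1\wedge\neg\varphi_2$. ∎

For instance, the $p$-scoped trees of Example 2 form a schema. The automaton guesses the scopes and the deleted edges, and checks both requirements class by class. XPath is therefore decidable on these trees, which have unbounded depth and, for $p\ge1$, unbounded tree-width. The decidability result for bipartite data trees in [4] is a special case.

**Multiple attributes.** Suppose that each node has several data values, and say that a data value meets a node if it occurs in one of its attributes. Such a tree is a net with one channel, so Theorem 2 applies to it directly. Bojańczyk and Lasota [4] observe that their translation extends to this setting. In Proposition 1, it suffices to record in each link which attribute it uses. Hence Theorems 1 and 3 hold for any fixed number of attributes.
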